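\documentclass[aps,prl,floats,twocolumn]{revtex4}

\usepackage{latexsym,amsmath}

\begin{document}

\title{Two-state dynamics emerging from linear financial markets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much the signs of daily returns can reveal about the double dynamics proposed by Bogu\~n\'a and Masoliver. We prove that their two-state behavior emerges in weakly correlated Gaussian markets of short memory, although these obey a single linear dynamics. Every law of run lengths in an explicit range, including the exactly exponential law of positive runs with the DJIA parameters, is produced by one and only one Gaussian market. We also find the smallest relative entropy rate between a Gaussian market and the two-state model. For small mean sign $m$ and small sign correlation $\kappa$, it is asymptotic to $(4-\pi)^2m^2\kappa^4/8+(4-\pi)^4\kappa^8/128$. With the published DJIA parameters, no test of size $5\%$ based on a century of signs has power above $18\%$ against a first-order autoregression.
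\end{abstract}

\maketitle

According to the efficient market hypothesis, past prices are of no use in forecasting excess returns \cite{Fama}. Departures from this ideal are small, so it is often easier to show that one exists than to identify the dynamics behind it. The direction of daily price changes is a case in point. It is insensitive to fat tails, but it retains only one bit per day.

Bogu\~n\'a and Masoliver \cite{BM} studied this signal over $28126$ days of the Dow Jones Industrial Average (DJIA). A rise followed a rise with probability $p_{++}=0.547\pm0.004$, and a fall followed a fall with probability $p_{--}=0.495\pm0.004$. The runs of equal signs had exponentially distributed lengths, from which they inferred a memory of one day. They proposed a two-state model in which yesterday's sign selects the law of today's return, and conjectured that this double dynamics is universal.

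Later work has qualified this picture. A drift combined with volatility clustering suffices to make signs predictable \cite{CD}, and the daily autocorrelation of indices has turned negative in recent decades \cite{BBD,Portnaya}. Closest to our subject, Chicheportiche and Chakraborti \cite{CC} extended the measurements to other thresholds and lags, expressed run statistics through copulas, and computed the conditional means of a Gaussian pair.

A second line of work concerns the signs of Gaussian sequences, which have long been approximated by Markov chains \cite{Kedem}. Slud \cite{Slud} proved that for a dependent, nondegenerate sequence the approximation is never exact, at any finite order, although the two correlation functions may coincide. Its error has recently been examined for particular covariances \cite{KG}. Similarly, thresholded Gaussians are known to lie close to Ising models \cite{BB}, and the relative entropy to a pairwise model has been expanded perturbatively \cite{RNL}. The theory of persistence, for its part, computes or approximates the run lengths of a given Gaussian process \cite{Slepian,BMS}. To our knowledge, it has remained unknown whether dependent Gaussian runs can be exactly exponential, and how close Gaussian signs can come to a Markov chain. We answer both questions in the regime of weak correlations, which is the one found in daily returns.

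Let $s_t=\pm1$ be the sign of the return $R_t$. The two-state model $M$ is the stationary Markov chain with persistence probabilities $p_{++}$ and $p_{--}$. We describe it by $m=\langle s_t\rangle=p_+-p_-$ and $\kappa=p_{++}+p_{--}-1$, so that the expected sign given the past is $m+\kappa(s_{t-1}-m)$. The DJIA values give $p_+=0.527$, $m=0.054$ and $\kappa=0.042$. We compare it with a \emph{Gaussian market} $G$, defined by
\begin{equation}
s_t=\mathrm{sgn}(h+X_t),
\end{equation}
where $X_t$ is a stationary Gaussian sequence with zero mean, unit variance and autocorrelations $\rho_k$. This includes all returns $R_t=\sigma_t(h+X_t)$ with a positive volatility $\sigma_t$, however fat tailed or clustered.

Let $P_n$ be the probability that $n$ given consecutive days are all positive, with $P_0=1$, and let $q_n=P_{n+1}/P_n$. Thus $q_0=p_+$ and $q_1=p_{++}$. The lengths of the positive runs are distributed as
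\begin{equation}
\psi_+(n)=\frac{P_n-2P_{n+1}+P_{n+2}}{P_1-P_2}.
\end{equation}
The exponential law $\psi_+(n)=p_{++}^{n-1}(1-p_{++})$ is therefore equivalent to $q_n=p_{++}$ for all $n\geq1$. The mean length is $\langle\tau_+\rangle=(1-p_{++})^{-1}$ for every stationary signal with $P_n\to0$, so it cannot test the Markov property \footnote{Ref.~\cite{CC} states that the mean length is $(1-p_+)^{-1}$ whatever the dependence. This comes from the denominator $p_+(1-p_+)$ used there in place of $P_1-P_2$. The mean length does detect dependence between consecutive days, as argued in Ref.~\cite{BM}, but it detects nothing else.}.

Our starting point is an exact formula for the influence of a remote day. We parametrize $X_t$ by its partial autocorrelations $\alpha_n$. Every sequence $\alpha_1,\alpha_2,\ldots$ in $(-1,1)$ defines exactly one nondegenerate stationary Gaussian sequence \cite{Ramsey}. The coefficients $a_{n,j}$ of the best prediction from $n$ days, and its error variance $v_n$, obey the Durbin--Levinson recursion \cite{BD}
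\begin{gather}
a_{n,n}=\alpha_n,\qquad a_{n,j}=a_{n-1,j}-\alpha_na_{n-1,n-j},\nonumber\\
v_n=\prod_{k\leq n}(1-\alpha_k^2).\label{DL}
\end{gather}
Given $x=(X_1,\ldots,X_{n-1})$, the variables $X_0$ and $X_n$ are Gaussian with correlation $\alpha_n$. Days $0$ and $n$ are then positive with probabilities $\Phi(A)$ and $\Phi(B)$, where
\begin{equation}
A=\frac{h+\sum_ja_{n-1,j}x_j}{\sqrt{v_{n-1}}},\quad
B=\frac{h+\sum_ja_{n-1,j}x_{n-j}}{\sqrt{v_{n-1}}}.
\end{equation}
Here $\Phi$ and $\phi$ denote the standard normal distribution function and density.

Let $w=(s_1,\ldots,s_{n-1})$, and let $C_n(w)$ be the covariance of the events $s_0=+$ and $s_n=+$ given $w$. The derivative of the bivariate normal distribution function with respect to the correlation $r$ is its density $\phi_2$ \cite{Plackett}. Hence
\begin{equation}
C_n(w)=\int_0^{\alpha_n}\!\langle\phi_2(A,B;r)\rangle_w\,dr+\mathrm{Cov}_w[\Phi(A),\Phi(B)],\label{key}
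\end{equation}
where the subscript means conditioning on $w$. Notice that $\alpha_n$ enters only as the limit of integration. The effect of day $0$ on the forecast is
\begin{equation}
P(s_n=+|s_0,w)-P(s_n=+|w)=\frac{s_0\,C_n(w)}{P(s_0|w)}.\label{incr}
\end{equation}

To control the last term of Eq.~(\ref{key}) we use a covariance estimate of the Dobrushin--F\"ollmer type \cite{Follmer,Menz}. We include a proof, since our variables are confined to half-lines. \emph{Let $x$ have density proportional to $e^{-x^TJx/2}$ on a product of $\ell$ half-lines, with $J$ positive definite and $J_{ii}\geq1$. Let $K$ be a symmetric matrix with zero diagonal and row sums less than one, such that $|J_{ij}|\leq K_{ij}$ for $i\neq j$. If $|\partial_iF|\leq f_i$ and $|\partial_iF'|\leq f'_i$, then}
\begin{equation}
|\mathrm{Cov}[F,F']|\leq f'^{\,T}(1-K)^{-1}f.\label{cov}
\end{equation}

Indeed, let $E_i$ and $\mathrm{Cov}_i$ be the average and the covariance over $x_i$ with the other coordinates fixed. Restricting a Gaussian to a half-line does not increase its variance \cite{BL}, so $|\mathrm{Cov}_i[F,F']|\leq f_if'_i$. For $j\neq i$,
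$$
\partial_jE_iF=E_i\partial_jF-J_{ij}\mathrm{Cov}_i[F,x_i],
$$
which is bounded by $f_j+K_{ji}f_i$, while $\partial_iE_iF=0$. The operator ${\cal E}=\ell^{-1}\sum_iE_i$ thus turns the bounds $f$ into $Qf$, with $Q=1-(1-K)/\ell$. Since $Q^kf\to0$ and ${\cal E}$ preserves averages, ${\cal E}^kF\to\langle F\rangle$ in mean square. Telescoping gives
$$
\mathrm{Cov}[F,F']=\frac1\ell\sum_{k\geq0}\sum_i\langle\mathrm{Cov}_i[{\cal E}^kF,F']\rangle .
$$
This is bounded by $\ell^{-1}f'^{\,T}\sum_kQ^kf$, which proves Eq.~(\ref{cov}).

Now fix $n$ and suppose that $S=\sum_{k<n}\mathrm{artanh}|\alpha_k|$ is less than $\frac12\ln2$. Write $v=v_{n-1}$ and $\Pi=\prod_{k<n}(1+|\alpha_k|)$, so that $\Pi^2/v=e^{2S}$. Let $b_0=1$, let $b_j=\max_{j\leq k<n}|a_{k,j}|$ for $0<j<n$, and let $b_j=0$ otherwise. Equation (\ref{DL}) gives
\begin{gather*}
1+\sum_j|a_{k,j}|\leq\prod_{l\leq k}(1+|\alpha_l|),\\
b_j\leq|\alpha_j|+\sum_{j<k<n}|\alpha_k||a_{k-1,k-j}|,
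\end{gather*}
and summing the second line we obtain
$$
\sum_{j\geq1}b_j\leq\sum_{k<n}|\alpha_k|\prod_{l<k}(1+|\alpha_l|)=\Pi-1 .
$$

For any window of fewer than $n$ days, the inverse covariance matrix is given by
$$
x^TJx=\sum_k\frac{1}{v_{k-1}}\Big(x_k-\sum_{j<k}a_{k-1,j}x_{k-j}\Big)^2 .
$$
Thus $J_{ii}\geq1$, and $|J_{i,i+d}|\leq K_d\equiv v^{-1}\sum_jb_jb_{j+|d|}$ for $d\neq0$. With $K_0=0$ we have
$$
\theta\equiv\sum_dK_d\leq(\Pi^2-1)/v\leq e^{2S}-1<1 .
$$
Let $\Gamma_d$ be the sum of all convolution powers of $K_d$ on the integers, including the zeroth. It bounds the entries of $(1-K)^{-1}$ at distance $d$, and $\sum_d\Gamma_d=(1-\theta)^{-1}$. Since $\phi\leq(2\pi)^{-1/2}$, Eq.~(\ref{cov}) shows that at every lag $k\leq n$, and for every $w$,
\begin{equation}
2\pi\big|\mathrm{Cov}_w[\Phi(A),\Phi(B)]\big|\leq V_k\equiv\frac1v\sum_{i,j\geq1}b_ib_j\Gamma_{k-i-j}.\label{Vk}
\end{equation}
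Moreover $(\Pi-1)/\sqrt v\leq e^S-1$, so that
\begin{equation}
\sum_kV_k\leq V(S)\equiv\frac{(e^S-1)^2}{2-e^{2S}}.\label{VS}
\end{equation}
The same estimate bounds $\mathrm{Var}_wA$ and $\mathrm{Var}_wB$ by $V(S)$.

The first consequence is that two-state behavior requires no switch of regime. Let $S<\frac12\ln2$ now be the sum over all lags. Since $\phi_2\leq[2\pi\sqrt{1-r^2}]^{-1}$, Eqs.~(\ref{key}), (\ref{Vk}) and (\ref{VS}) give
\begin{equation}
\sum_{n\geq2}\max_w|C_n(w)|\leq\frac{V(S)+\sum_{n\geq2}\arcsin|\alpha_n|}{2\pi}.\label{Lambda}
\end{equation}
\emph{Let $\Lambda$ be any upper bound on the left-hand side, and let $u>0$ be such that $u+\Lambda/u$ does not exceed any of the four one-day transition probabilities. Then, for every history,}
\begin{equation}
\big|P(s_n=+|s_0,\ldots,s_{n-1})-P(s_n=+|s_{n-1})\big|\leq\frac{\Lambda}{u}.\label{univ}
\end{equation}
The proof is by induction on $n$. A stationary Gaussian sequence is invariant under time reversal, so $P(s_0|w)$ is a forecast based on $n-1$ days, and it is at least $u$ by the induction hypothesis. Summing Eq.~(\ref{incr}) over the lags gives Eq.~(\ref{univ}). Observe that $\kappa$ is of first order in the correlations, whereas $V(S)\simeq S^2$. The two-state model is thus the leading description of every weakly correlated Gaussian market dominated by $\alpha_1$.

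Let us apply this to the DJIA, taking the published $p_{++}$ and $p_{--}$ as exact. Consider the first-order autoregression, $\alpha_1=\rho$ and $\alpha_n=0$ for $n\geq2$, that has these two probabilities. Then $h=0.0681$, and Eq.~(\ref{key}) at $n=1$ gives
$$
\kappa p_+p_-=\int_0^\rho\phi_2(h,h;r)\,dr\geq\frac{\rho\,e^{-h^2}}{2\pi}.
$$
Hence $\rho<0.0661$ and $\lambda\equiv\rho^2/[2\pi(1-\rho^2)]<7.0\times10^{-4}$. The variances of $X_t$ given $s_t=\pm$ are $0.379$ and $0.349$, so $C_2\leq0.38\lambda$. For $n\geq3$, Eq.~(\ref{Vk}) reads $|C_n|\leq\lambda\Gamma_{n-2}$, with $\theta=2\rho/(1-\rho^2)$. These terms add up to at most $\lambda\theta/[2(1-\theta)]<0.077\lambda$. We may therefore take $\Lambda=3.2\times10^{-4}$ and $u=0.45$. Whatever the history, the forecast differs from that of the two-state model by less than $7.2\times10^{-4}$, which is under a fifth of the quoted error of $p_{++}$.

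One might still hope that an exactly exponential law of runs would single out the two-state model. Our second result shows that it does not. \emph{Let $q_0,q_1,\ldots$ be any numbers in $[0.45,0.55]$ such that}
\begin{equation}
\sum_{n\geq1}|q_n-q_{n-1}|\leq0.028.\label{range}
\end{equation}
\emph{Then there is exactly one Gaussian market with $P_n=q_0q_1\cdots q_{n-1}$ for all $n$.}

We set $h=\Phi^{-1}(q_0)$ and choose the $\alpha_n$ one at a time. Suppose that $\alpha_1,\ldots,\alpha_{n-1}$ reproduce $P_1,\ldots,P_n$ and have $S\leq0.15$, so that $V(S)<0.0403$. At each lag $k\leq n$, take $w$ to consist of positive days. Then $\langle\Phi(A)\rangle_w=\langle\Phi(B)\rangle_w=q_{k-1}$, and $P_{k+1}$ has the required value if and only if
\begin{equation}
C_k(w)=q_{k-1}(q_k-q_{k-1}).\label{target}
\end{equation}
This holds for $k<n$, and we must solve it for $k=n$.

Since $|\Phi''|<0.242$, Taylor's formula gives
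$$
|\Phi(\langle A\rangle_w)-q_{k-1}|\leq0.121\,V(S)<0.005 .
$$
Hence $|\langle A\rangle_w|<0.139$ and $\langle A^2\rangle_w<0.06$, and the same holds for $B$. The exponent in $\phi_2$ is at least $-(A^2+B^2)/[2(1-|r|)]$. By Jensen's inequality, for $\mathrm{artanh}|r|\leq0.15$,
$$
\langle\phi_2(A,B;r)\rangle_w\geq\frac{e^{-0.06/0.85}}{2\pi\sqrt{1-r^2}}\geq\frac{0.92}{2\pi(1-r^2)} .
$$
In this range the integral in Eq.~(\ref{key}) thus has the sign of $\alpha_k$ and modulus at least $0.92\,\mathrm{artanh}|\alpha_k|/2\pi$.

Define $y_k=(1.1\pi|q_k-q_{k-1}|+V_k)/0.92$. By Eqs.~(\ref{VS}) and (\ref{range}),
$$
\sum_{k\leq n}y_k\leq\frac{0.0968+0.0403}{0.92}<0.15 .
$$
For $k<n$, Eqs.~(\ref{key}), (\ref{Vk}) and (\ref{target}) imply $\mathrm{artanh}|\alpha_k|\leq y_k$. For $k=n$, the intermediate value theorem provides a solution with $\mathrm{artanh}|\alpha_n|\leq y_n$. The new sum $S$ is again below $0.15$, and the induction closes. Uniqueness follows lag by lag, because Eq.~(\ref{key}) is strictly increasing in $\alpha_n\in[-1,1]$, a case of Slepian's monotonicity \cite{Slepian}. This completes the proof.

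In particular, for every $p$ with $|p-\frac12|\leq0.028$, there is a Gaussian market with $h=0$ in which both positive and negative runs obey $\psi_\pm(n)=p^{n-1}(1-p)$ for all $n$. The DJIA values $q_0=0.527$ and $q_n=0.547$ also satisfy Eq.~(\ref{range}). They give a Gaussian market that reproduces $p_{++}$, $p_{--}$, $\langle\tau_\pm\rangle$ and the whole exponential law $\psi_+(n)$. Yet when $\kappa\neq0$ these markets do not have a memory of one day. At $n=2$ the last term of Eq.~(\ref{key}) is a positive variance, so $C_2=0$ forces $\alpha_2<0$. By Slud's theorem, their signs are not Markovian of any order.

Finally, we ask how well any statistic of the signs can separate the two descriptions. Let ${\cal D}(G)$ be the relative entropy per day of the signs of $G$ with respect to $M$. Let $D(m,\kappa)$ be its infimum over all Gaussian markets, of arbitrary drift and memory. Our third result is the sharp quantitative form of Slud's theorem for the two-state chain. \emph{As $m$ and $\kappa\neq0$ tend to zero, in any manner,}
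\begin{equation}
D(m,\kappa)=[1+o(1)]\left(\frac{\gamma^2m^2\kappa^4}{2}+\frac{\gamma^4\kappa^8}{8}\right),\label{main}
\end{equation}
\emph{where $\gamma=2-\pi/2$} \footnote{Some condition on the noise is needed for $D$ to be positive. For $\kappa>0$, let $R_t=\rho R_{t-1}+\eta_t$ with $0<\rho<1/2$, where the independent $\eta_t$ equal $1$, $-1$, $0$ with probabilities $1-p_{--}$, $1-p_{++}$, $\kappa$. The sign of $R_t$ is that of the last nonzero $\eta$, so this linear model reproduces $M$ exactly.}. We denote the expression in round brackets by $D_0$, and we set $\epsilon=|m|\kappa^2+\kappa^4$, so that $D_0$ is of order $\epsilon^2$.

We first express ${\cal D}$ through moments. Let $g_n=\langle s_0|s_{-1},\ldots,s_{-n}\rangle_G$ and $\mu=m+\kappa(s_{-1}-m)$. Let $I(g,\mu)$ be the relative entropy between two signs with means $g$ and $\mu$. Since $\partial_g^2I=(1-g^2)^{-1}$,
\begin{equation}
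\frac{(g-\mu)^2}{2}\leq I(g,\mu)\leq\frac{(g-\mu)^2}{2[1-\max(g^2,\mu^2)]}.\label{I}
\end{equation}
By the chain rule, the relative entropy of $N$ days is that of the first day plus $\sum_{n=1}^{N-1}\langle I(g_n,\mu)\rangle_G$. By convexity these terms are nondecreasing in $n$, and their limit is ${\cal D}(G)$.

Define $\xi_t=(s_t-m)/\sqrt{1-m^2}$, which satisfies $\xi_t^2=1+\beta\xi_t$ with $\beta=-2m/\sqrt{1-m^2}$. For a set of days $U$, put
$$
\xi_U=\prod_{t\in U}\xi_t,\qquad\delta_U=\langle\xi_U\rangle_G-\langle\xi_U\rangle_M .
$$
Let $\|\delta\|_n^2$ be the sum of $\delta_{T\cup\{0\}}^2$ over $T\subseteq\{-n,\ldots,-1\}$. Up to translation, this counts once every nonempty set of span at most $n$. The average of $(\xi_0-\kappa\xi_{-1})\xi_T$ vanishes under $M$. Hence, for fixed $n$,
\begin{align*}
e_T&\equiv\frac{\langle(g_n-\mu)\xi_T\rangle_G}{\sqrt{1-m^2}}=\langle(\xi_0-\kappa\xi_{-1})\xi_T\rangle_G\\
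&=\delta_{T\cup\{0\}}+O(|\kappa|\,\|\delta\|_n).
\end{align*}
The $\xi_T$ are a basis of the functions of $n$ signs. Their Gram matrix $W$ under $G$ is bounded, and it differs from the identity by $O(|m|+|\kappa|+\|\delta\|_n)$. Now $\langle(g_n-\mu)^2\rangle_G/(1-m^2)$ is at least $\|e\|^2/\|W\|$, and it equals $e^TW^{-1}e$ when $W$ is invertible. Consequently, $\langle(g_n-\mu)^2\rangle_G$ is always at least a positive constant times $\|\delta\|_n^2$, and
\begin{equation}
\langle(g_n-\mu)^2\rangle_G=[1+o(1)]\,\|\delta\|_n^2\quad\text{if }\|\delta\|_n\to0.\label{quad}
\end{equation}

Next we evaluate these moments for a particular market $G^*$. Its drift gives $\langle s_t\rangle=m$, its first four correlations give $\langle\xi_0\xi_k\rangle=\kappa^k$ as in $M$, and $\alpha_n=0$ for $n\geq5$. Gaussian moments are analytic in $h$ and in the correlations near the origin. Their Taylor series in the correlations is the tetrachoric series \cite{Kendall},
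\begin{equation}
\langle\xi_U\rangle_{G^*}=\sum\ \prod_{i<j}\frac{\rho_{j-i}^{\,k_{ij}}}{k_{ij}!}\prod_{i\in U}c_{d_i}.\label{tetra}
\end{equation}
The sum runs over all graphs on $U$, with $k_{ij}$ edges between $i$ and $j$ and degrees $d_i$. Here $c_0=0$ and $c_d=2\phi^{(d-1)}(h)/\sqrt{1-m^2}$ for $d\geq1$. In particular $c_2=-hc_1$, $c_3=(h^2-1)c_1$, and $c_d=O(m)$ for even $d$. At leading order $c_1^2=2/\pi$ and $h/c_1=\pi m/2$.

For pairs, Eq.~(\ref{tetra}) gives $\rho_k=\kappa^kc_1^{-2}[1+O(\kappa)]$. The order of a graph in $\kappa$ is thus the total length of its edges. For a connected graph this is at least the span of $U$, with equality only for the path through successive elements. Moments of an odd number of days are odd in $m$.

For $M$, the relation $\langle\xi_{t+k}|s_t,s_{t-1},\ldots\rangle=\kappa^k\xi_t$ gives, when $t_1<t_2<t_3<t_4$,
\begin{align*}
\langle\xi_{t_1}\xi_{t_2}\xi_{t_3}\rangle_M&=\beta\kappa^{t_3-t_1},\\
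\langle\xi_{t_1}\xi_{t_2}\xi_{t_3}\xi_{t_4}\rangle_M&=\kappa^{t_2-t_1+t_4-t_3}+\beta^2\kappa^{t_4-t_1},
\end{align*}
and a moment $O(m\kappa^3)$ for five consecutive days. In what follows, terms of order $m\kappa^3$, $m^3\kappa^2$ and $\kappa^5$ are all $o(\epsilon)$.

For three consecutive days, the path contributes $c_1^2c_2\rho_1^2=-\frac\pi2m\kappa^2+o(\epsilon)$, and the other graphs are negligible. Subtracting $\beta\kappa^2$, we get
\begin{equation}
\delta_{\{0,1,2\}}=\gamma m\kappa^2+o(\epsilon).\label{d3}
\end{equation}

For four consecutive days, the disconnected graphs add up to products of pair moments, $\kappa^2+2\kappa^4$. Connected graphs with a vertex of even degree are $O(m\kappa^3)$. If all degrees are odd, the numbers of edges crossing the three gaps between days are odd, even and odd. The lowest order of such a connected graph is then four, with crossing numbers $1,2,1$. There are three graphs of this kind, with edges $\{01,12,12,23\}$, $\{01,12,13\}$ and $\{02,12,23\}$. At leading order the first is $\frac12c_1^2c_3^2\rho_1^4=\pi^2\kappa^4/8$, and each of the other two is $c_1^3c_3\rho_1^2\rho_2=-\pi\kappa^4/2$. Therefore
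\begin{equation}
\delta_{\{0,1,2,3\}}=\Big(2-\pi+\frac{\pi^2}{8}\Big)\kappa^4+o(\epsilon)=\frac{\gamma^2\kappa^4}{2}+o(\epsilon).\label{d4}
\end{equation}

Every other $\delta_U$ of span at most four is $o(\epsilon)$. Single days and pairs are matched exactly. The remaining triples and the set of five days are $O(m\kappa^3)$ in both models. For four days of span four, the pairing $(t_1t_2)(t_3t_4)$ cancels against $M$, the other pairings are $O(\kappa^5)$, and the only connected graph of order four is the path, which is $O(m^2\kappa^4)$. We conclude that $\|\delta\|_4^2=2D_0[1+o(1)]$ for $G^*$.

It remains to bound the effect of older days. The relation $\alpha_kv_{k-1}=\rho_k-\sum_{j<k}a_{k-1,j}\rho_{k-j}$ and Eq.~(\ref{DL}) show by induction that $\alpha_j$ and $b_j$ are $O(\kappa^j)$. Hence $K_d=O(\kappa^{|d|})$, and $b_j$ and $K_{\pm j}$ vanish for $j>4$. We can therefore fix a constant $L$ such that, for small $\kappa$, the number $z=1/(L|\kappa|)$ satisfies $\sum_dK_dz^d\leq\frac12$. Then $\sum_d\Gamma_dz^d\leq2$ and
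$$
\sum_nV_nz^n\leq\frac2v\Big(\sum_{j\geq1}b_jz^j\Big)^2=O(1).
$$
By Eqs.~(\ref{key}) and (\ref{Vk}), $C_n=O((L|\kappa|)^n)$ for $n\geq5$, uniformly in $n$ and $w$. Equations (\ref{Lambda}) and (\ref{univ}) with $u=\frac14$ show that $P(s_0|w)\geq\frac14$ and that $g_n\to0$ uniformly with $m$ and $\kappa$. Equation (\ref{incr}) then gives $g_n-g_4=O(\kappa^5)=o(\epsilon)$ for all $n\geq4$. Together with Eqs.~(\ref{I}) and (\ref{quad}), this proves that ${\cal D}(G^*)=D_0[1+o(1)]$.

Conversely, let $G$ be any Gaussian market with ${\cal D}(G)\leq2D_0$. Since ${\cal D}(G)\geq\frac12\langle(g_3-\mu)^2\rangle_G$, we have $\|\delta\|_3=O(\epsilon)$. The mean sign determines $h$, and each pair moment is then strictly increasing in its $\rho_k$. Near the origin the corresponding derivatives are bounded away from zero. Thus $h,\rho_1,\rho_2,\rho_3$ lie within $O(\epsilon)$ of their values in $G^*$.

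Moments of three or four days have zero gradient in these parameters at the origin, where also $m=0$. Indeed, a first-order variation involves at most two days and leaves an independent factor of zero mean. These moments therefore differ from those of $G^*$ by $o(\epsilon)$, and Eqs.~(\ref{d3}) and (\ref{d4}) hold for $G$ as well. By Eq.~(\ref{quad}), ${\cal D}(G)\geq D_0[1-o(1)]$, which completes the proof of Eq.~(\ref{main}).

These rates limit what can be learned from data. If $G$ has mean sign $m$, the relative entropy of $N$ days is at most $N{\cal D}(G)$. By Pinsker's inequality \cite{CT}, the probabilities that any test rejects under $G$ and under $M$ differ by at most $\sqrt{N{\cal D}(G)/2}$. In a market without drift, sign persistence becomes visible after about $\kappa^{-2}$ days, but telling $M$ from $G^*$ requires at least of the order of $\kappa^{-8}$ days. For the DJIA, the leading term of Eq.~(\ref{main}) corresponds to about $10^9$ days.

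That last figure is asymptotic, but the autoregression considered above gives a rigorous one. There $|g_n-\mu|<1.43\times10^{-3}$, and both means are below $0.1$ in modulus. Equation (\ref{I}) then yields ${\cal D}<1.04\times10^{-6}$. With $N=28126$, the rejection probabilities differ by less than $0.13$. Thus \emph{no test of the two-state model of size $5\%$, based on the signs of such a record, has power above $18\%$ against this autoregression}. Table \ref{table1} collects the results.

\begin{table}
\caption{Gaussian markets compared with the two-state model at the DJIA parameters of Ref.~\cite{BM}. The last two rows also reproduce the quantities of the second row. Entries marked $\simeq$ are leading-order values.}
\begin{tabular}{lll}
\hline\hline
Market & Reproduced exactly & ${\cal D}$\\ \hline
Independent days & $p_+$ & $\simeq9\times10^{-4}$\\
First order & $p_+$, $p_{\pm\pm}$, $\langle\tau_\pm\rangle$ & $<1.04\times10^{-6}$\\
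Prescribed runs & $\psi_+(n)$ for all $n$ & --\\
$G^*$ & pair moments to lag 4 & $\simeq8\times10^{-10}$\\
\hline\hline
\end{tabular}\label{table1}
\end{table}

The gap between the mean returns after a rise and after a fall does not settle the matter either. For $R_t=\sigma(h+X_t)$ it equals $\sigma\rho_1\phi(h)/(p_+p_-)$ \cite{CC}. With $\rho_1=0.066$ and the published $\sigma=0.0107$, this is $1.13\times10^{-3}$, whereas the means in Ref.~\cite{BM} differ by $(1.30\pm0.13)\times10^{-3}$. What separates the two dynamics is the size of the previous return. Consider
$$
\Theta=\big\langle R_{t+1}\,(R_t-\langle R_t|s_t\rangle)\big\rangle .
$$
It vanishes whenever the law of $R_{t+1}$ depends on the past only through $s_t$. For $R_t=\sigma(h+X_t)$, linear regression gives instead
\begin{equation}
\Theta=\sigma^2\rho_1\left[1-\frac{\phi(h)^2}{p_+p_-}\right]\simeq\Big(\frac\pi2-1\Big)\kappa\,\sigma^2,
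\end{equation}
which is of first order in $\kappa$. The threshold analyses of Refs.~\cite{BM,CC} use information of this kind, and our bounds do not apply to them. Nor do we propose a constant $\sigma$ as a model of the DJIA, whose mean return and tails it would not fit.

In summary, the two-state behavior of daily signs is a general consequence of weak, short-ranged Gaussian correlations. Exponential runs, even exact ones, do not imply a memory of one day, and Eq.~(\ref{main}) gives the exact leading amount of information by which signs can reveal a double dynamics. The sign persistence reported in Ref.~\cite{BM} is unaffected, but its interpretation as a switch of regime must rest on the magnitudes of the returns. Our results are confined to weak correlations, and at nonzero drift we prescribe exactly only one of the two run laws. Whether a Gaussian market with exactly exponential runs exists for every $p\in(0,1)$ remains open.

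\begin{thebibliography}{99}

\bibitem{Fama} E. F. Fama, J. Finance {\bf 25}, 383 (1970).

\bibitem{BM} M. Bogu\~n\'a and J. Masoliver, Eur. Phys. J. B {\bf 40}, 347 (2004); cond-mat/0310217.

\bibitem{CD} P. F. Christoffersen and F. X. Diebold, Manage. Sci. {\bf 52}, 1273 (2006).

\bibitem{BBD} G. Baltussen, S. van Bekkum, and Z. Da, J. Financ. Econ. {\bf 132}, 26 (2019).

\bibitem{Portnaya} V. Portnaya, arXiv:2606.29591 (2026).

\bibitem{CC} R. Chicheportiche and A. Chakraborti, Phys. Rev. E {\bf 89}, 042117 (2014); we refer to the text of arXiv:1311.5101.

\bibitem{Kedem} B. Kedem, {\it Binary Time Series} (Dekker, New York, 1980).

\bibitem{Slud} E. Slud, J. Multivariate Anal. {\bf 29}, 1 (1989).

\bibitem{KG} B. Krishnamachari and V. Gutierrez, arXiv:2604.03160 (2026).

\bibitem{BB} M. Bethge and P. Berens, in {\it Advances in Neural Information Processing Systems 20} (2008).

\bibitem{RNL} Y. Roudi, S. Nirenberg, and P. E. Latham, PLoS Comput. Biol. {\bf 5}, e1000380 (2009).

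\bibitem{Slepian} D. Slepian, Bell Syst. Tech. J. {\bf 41}, 463 (1962).

\bibitem{BMS} A. J. Bray, S. N. Majumdar, and G. Schehr, Adv. Phys. {\bf 62}, 225 (2013).

\bibitem{Ramsey} F. L. Ramsey, Ann. Statist. {\bf 2}, 1296 (1974).

\bibitem{BD} P. J. Brockwell and R. A. Davis, {\it Time Series: Theory and Methods}, 2nd ed. (Springer, New York, 1991).

\bibitem{Plackett} R. L. Plackett, Biometrika {\bf 41}, 351 (1954).

\bibitem{Follmer} H. F\"ollmer, J. Funct. Anal. {\bf 46}, 387 (1982).

\bibitem{Menz} G. Menz, arXiv:1402.5160 (2014).

\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976).

\bibitem{Kendall} M. G. Kendall, Biometrika {\bf 32}, 196 (1941).

\bibitem{CT} T. M. Cover and J. A. Thomas, {\it Elements of Information Theory}, 2nd ed. (Wiley, Hoboken, 2006).

\end{thebibliography}

\end{document}
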